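\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\tD}{\widetilde\Delta}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[The singular CR Yamabe problem in all dimensions]{The singular CR Yamabe problem in all dimensions: existence, boundary asymptotics and invariant energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular CR Yamabe problem, characteristic point, polyhomogeneous expansion, H\"ormander vector fields, volume renormalization}

\begin{abstract}
We solve the singular CR Yamabe problem on every compact strictly pseudoconvex CR manifold with smooth boundary. We prove that the solution has a complete asymptotic expansion at each noncharacteristic boundary point and at each nondegenerate characteristic point. For a generic boundary this covers all points. The solution is smooth up to the boundary exactly when the boundary is noncharacteristic and critical for a CR invariant energy, and every such critical point is a saddle. No domain in $S^3$ has a smooth solution, but some domains in $S^5$ do.
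\end{abstract}
\maketitle

\section{\textbf{Introduction and statement of the results}}

The interior of a compact Riemannian manifold with boundary carries a unique complete conformal metric of given constant negative scalar curvature (\cite{LN}, \cite{AM}). Its conformal factor has a complete expansion at the boundary (\cite{Ma}, \cite{ACF}), and the first log coefficient is the gradient of a conformally invariant energy (\cite{Gr}, \cite{GW1}, \cite{GW2}). Cheng, Yang and Zhang \cite{CYZ} posed the corresponding problem for CR 3-manifolds. They computed a formal solution away from the characteristic points of the boundary and related it to a CR invariant energy $E_2$. They did not address whether a true solution exists, whether it follows the formal series, or how it behaves at characteristic points. We answer these questions in all dimensions.

Let $(M,J,\theta)$ be a compact connected strictly pseudoconvex pseudohermitian manifold of dimension $2n+1\ge3$ with smooth boundary $\Sigma\neq\emptyset$. Let $W$ be the Webster curvature. We write $\nabla$ and $\Delta$ for the subgradient and sublaplacian of the Levi metric $\frac12d\theta(\cdot,J\cdot)$, and $d$ for the Carnot--Carath\'eodory distance to $\Sigma$. Put $Q=2n+2$ and $\kappa=W/(n+1)^2$. The contact form $u^{-2}\theta$ has Webster curvature $-(n+1)^2S[u]$, where
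\begin{equation}\label{S}
S[u]=|\nabla u|^2-\frac2Q\,u\Delta u-\kappa u^2
\end{equation}
(see \cite{Lee}). The singular CR Yamabe problem asks for $u\in C^0(M)\cap C^\infty(M^\circ)$ with
\begin{equation}\label{SYP}
S[u]=1\ \text{ and }\ u>0\ \text{ in the interior }M^\circ,\qquad u=0\ \text{ on }\Sigma .
\end{equation}
A point $p\in\Sigma$ is \emph{characteristic} (``singular'' in \cite{CYZ}) if $T_p\Sigma=\ker\theta_p$. Such points occur on every component of $\Sigma$ with nonzero Euler characteristic. The result of Section 2 makes no assumption on them.

\begin{theorem}\label{T1}
Problem \eqref{SYP} has exactly one solution. It satisfies $C^{-1}d\le u\le Cd$, so $u^{-2}\theta$ is complete.
\end{theorem}

The next two theorems are our main results. Near a noncharacteristic point let $\rho$ be the defining function with $|\nabla\rho|=1$, and let $x$ denote coordinates along $\Sigma$. In Section 3 we prove the following.

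\begin{theorem}\label{T2}
Near a noncharacteristic point,
\begin{equation}\label{exp}
u\sim\rho\sum_{j\ge0}\ \sum_{0\le k\le j/Q}u_{j,k}(x)\,\rho^j(\log\rho)^k,\qquad u_{0,0}=1.
\end{equation}
The coefficients are smooth, and the expansion may be differentiated any number of times. The first log coefficient $l:=u_{Q,1}$ is a local invariant of $\Sigma$, which becomes $\lambda^{-Q}l$ when $\theta$ is replaced by $\lambda^2\theta$. We have $u\in C^\infty(M)$ if and only if $\Sigma$ has no characteristic point and $l\equiv0$.
\end{theorem}

The proof of \eqref{exp} is local. It applies to any sum of squares of H\"ormander vector fields, of any step and with no equiregularity assumption.

A characteristic point $p$ is \emph{nondegenerate} if it is a nondegenerate zero of the 1-form $\theta|_\Sigma$. By transversality, all characteristic points of a generic $\Sigma$ are nondegenerate. In Darboux coordinates $(z,t)$ centered at $p$, the boundary is a graph $t=\varphi(z)$ with $\varphi=O(|z|^2)$. Let $s=\pm(t-\varphi(z))$, with the sign that is positive in $M^\circ$, and put
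\[
r=(|z|^4+s^2)^{1/4},\qquad \omega=(z/r,\,s/r^2),\qquad y=s/r^2 .
\]
Thus $\omega$ ranges over a closed hemisphere $S_+$ with boundary $\{y=0\}$. Let $\cA$ be the algebra of functions that are bounded for small $r$, together with all iterated derivatives along $r\partial_r$ and along vector fields on $S_+$ tangent to $\partial S_+$. In Section 4 we prove the following.

\begin{theorem}\label{T3}
Let $p$ be a nondegenerate characteristic point. For every $\gamma>0$,
\begin{equation}\label{cexp}
u=r\,U(\omega)\Big(1+\sum_{\lambda,k}a_{\lambda,k}(\omega)\,r^\lambda(\log r)^k+R_\gamma\Big),\qquad R_\gamma\in r^\gamma\cA .
\end{equation}
The sum is finite, $\operatorname{Re}\lambda>0$, and $U/y$, $y/U$, $a_{\lambda,k}$ belong to $\cA$. The function $rU(\omega)$ solves \eqref{SYP} on the domain in the Heisenberg group bounded by the osculating paraboloid of $\Sigma$ at $p$.
\end{theorem}

Section 5 concerns volume renormalization. Let $d\mu$ be the volume element of $\theta^2+\frac12d\theta(\cdot,J\cdot)$ and let $dA$ be the $p$-area element, so that $d\mu=dA\,d\rho$ along $\Sigma$.

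\begin{theorem}\label{T4}
Suppose that $\Sigma$ has no characteristic point. Then
\begin{equation}\label{vol}
\int_{\{\rho>\epsilon\}}u^{-Q}d\mu=\sum_{j=0}^{Q-2}b_j\,\epsilon^{j+1-Q}+L(\Sigma)\log\frac1\epsilon+V_0+o(1),
\end{equation}
where $L(\Sigma)$ is the integral of a local expression and does not depend on $\theta$. If $\Sigma_t$ moves with inward velocity $f\nabla\rho$ at $t=0$, then
\begin{equation}\label{var}
\frac{d}{dt}\Big|_{t=0}L(\Sigma_t)=(Q-2)(Q+1)\int_\Sigma l\,f\,dA .
\end{equation}
If $\Sigma$ is critical, the second variation takes both signs on functions supported in any given nonempty open subset of $\Sigma$. In particular $L$ has no local minimum or maximum.
\end{theorem}

For $n=1$ one has $L=2E_2$, and \eqref{var} is due to \cite{CYZ}. That paper also studies a second invariant energy, $E_1(\Sigma)=\int_\Sigma|H_{cr}|^{3/2}dA$. In Section 6 we show that on spherical 3-manifolds $E_1$ decides smoothness.

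\begin{theorem}\label{T5}
(a) Let $M$ be a compact smooth domain in a spherical CR $3$-manifold. Then $u\in C^\infty(M)$ if and only if $\Sigma$ has no characteristic point and $E_1(\Sigma)=0$. This never happens in $S^3$.

(b) For some $c\in(0,1)$, the solution on $\{|z_1|\le c\}\subset S^5$ is smooth up to the boundary.
\end{theorem}

We do not compute the exponents in \eqref{cexp}, and at degenerate characteristic points we obtain only the estimate of Theorem \ref{T1}. We do not treat the conjectures of \cite{CYZ} on minimizers of $E_1$; for these see \cite{CCYZ}.

Other work on complete contact forms concerns the complement of a small closed set (\cite{GMM}, \cite{CY}, \cite{CT}). The linear Dirichlet problem at characteristic points was studied by Jerison \cite{Je}; see also \cite{AT}. The nearest Riemannian analogue of Theorem \ref{T3} is the expansion in cones of \cite{HJS}. Several of our tools are adapted from earlier work. Uniqueness is deduced from two-sided bounds, as in \cite{MV}. Tangential regularity uses the commutator method of \cite{KN}, and the passage to an expansion follows \cite{Ma} and \cite{ACF}. The formal solution and the proof of \eqref{var} are modeled on \cite{GW1} and \cite{GW2}. Standard facts (A1)--(A5) are stated in the Appendix.

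\section{Existence and uniqueness}

Throughout the paper we put
\[
c_n=n(n+1),\qquad q=1+2/n,\qquad F(w)=(1+w)^q-1-qw .
\]
Note that $c_n(q-1)=Q$. For $\phi=u^{-n}$ we have
\begin{equation}\label{phi}
\Delta\phi-c_n(\kappa\phi+\phi^q)=c_nu^{-n-2}(S[u]-1).
\end{equation}
Embed $M$ in its double $\widehat M$ and extend $\theta$ and the Levi metric slightly across $\Sigma$. Extend $\kappa$ to $\widehat M$, and extend $\Delta$ to a H\"ormander operator $-\sum X_j^*X_j$ on $\widehat M$ by adding vector fields that vanish near $M$. We use the rescaled charts $\Phi_{p,r}$ of (A4).

\subsection{Comparison and barriers}

The following lemma needs no sign condition on $\kappa$.

\begin{lemma}\label{comp}
Let $u_1,u_2$ be smooth and positive on a relatively compact open set $\Omega$, with $S[u_2]\le1\le S[u_1]$. If $\liminf u_1/u_2\ge1$ at $\partial\Omega$, then $u_1\ge u_2$.
\end{lemma}

\begin{proof}
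Otherwise $u_1/u_2$ has an interior minimum $\lambda<1$. There $u_1=\lambda u_2$, $\nabla u_1=\lambda\nabla u_2$ and $\Delta u_1\ge\lambda\Delta u_2$. So $S[u_1]\le\lambda^2S[u_2]<1$, a contradiction.
\end{proof}

Let $p\in M^\circ$ and let $r$ be a small fixed multiple of $d(p)$. In the chart $\Phi_{p,r}$ the function $\chi=1-|z|^2-t^2$ satisfies $S[\epsilon\chi]\le1$ on the unit ball, for some $\epsilon>0$ independent of $p$. By Lemma \ref{comp}, every positive solution of $S[u]=1$ in $M^\circ$ satisfies
\begin{equation}\label{KO}
u\ge c\,d .
\end{equation}
For the opposite bound we need a barrier that is uniform near characteristic points.

\begin{lemma}\label{bar}
There is $c>0$ with the following property. For each $p\in M^\circ$ close to $\Sigma$ there are a compact neighborhood $K\subset\widehat M$ of $p$ and a smooth $\psi\ge0$ on $K$, positive in $K^\circ$, such that $\psi=0$ on $\partial K$ outside a compact subset of $\widehat M\setminus M$, and
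\[
\Delta\psi\ge c_n(\kappa\psi+\psi^q),\qquad \psi(p)\ge c\,d(p)^{-n}.
\]
\end{lemma}

\begin{proof}
Let $r=d(p)$, let $p_0\in\Sigma$ be a nearest point, and let $f$ be a fixed defining function of $\Sigma$. The functions
\[
(r|\nabla f(p_0)|+r^2)^{-1}f\circ\Phi_{p_0,r}
\]
are uniformly bounded in $C^2$ on the unit ball. They vanish at the origin, and their Euclidean gradients there are bounded below. So the unit ball contains a Euclidean ball of fixed radius whose image misses $M$. Let $p_1$ be the image of its center. In the chart $\Phi_{p_1,r}$ put
\[
g=t^2+(|z|^2-\epsilon)^2,\qquad K=\{4\epsilon^2\le g\le R\}.
\]
We can fix $\epsilon$ and $R$, independently of $p$, so that $\{g\le4\epsilon^2\}$ misses $M$ and $g(p)\le R-1$.

The Heisenberg subgradient of $g$ has squared length $|z|^2(4t^2+16(|z|^2-\epsilon)^2)$. Hence $|\nabla g|^2\ge c|z|^2$ on $K$. On the axis $z=0$, where $\nabla g$ vanishes, the symmetrized horizontal Hessian of $g$ is $-4\epsilon I$. Hence $\Delta g\le-c+C|z|$ on $K$. For $\psi=e^{-\lambda g}-e^{-\lambda R}$ and large $\lambda$ we get
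\[
\Delta\psi=\lambda e^{-\lambda g}(\lambda|\nabla g|^2-\Delta g)\ge\tfrac12c\lambda\,\psi\ge c_n(\kappa\psi+\psi^q),
\]
since $0\le\psi\le1$. Scaling back multiplies $\psi$ by $r^{-n}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\emph{Existence.} Choose a smooth $\beta\ge0$ with $\{\beta>0\}=\widehat M\setminus M$. For $k=1,2,\dots$ we solve
\[
\Delta\phi_k=c_n(\kappa\phi_k+\phi_k^q)-k\beta\qquad\text{on }\widehat M
\]
by monotone iteration. The subsolution is $\phi_{k-1}$, or $0$ if $k=1$, and the supersolution is a large constant. By (A1)--(A3), the $\phi_k$ are smooth, positive and increasing in $k$. By \eqref{KO} they converge in $M^\circ$ to a smooth function $\phi$, and $u=\phi^{-1/n}$ satisfies $S[u]=1$.

Let $0\le\zeta\in C_c^\infty(\widehat M\setminus M)$. At a negative minimum of $\phi_k-\zeta$ the equation gives $k\beta\le C(\zeta)$, which is impossible for large $k$. Thus $\phi_k\to\infty$ locally uniformly in $\widehat M\setminus M$. With $K$ and $\psi$ as in Lemma \ref{bar}, it follows that $\phi_k\ge\psi$ on $\partial K$ for large $k$. Lemma \ref{comp} gives $\phi_k(p)\ge\psi(p)$. So $u\le Cd$, and $u$ solves \eqref{SYP}.

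\emph{Uniqueness.} Any solution of \eqref{SYP} satisfies $u\le Cd$, by comparison with $\psi^{-1/n}$ on $K^\circ\cap M^\circ$. So if $\phi$ and $\phi'$ correspond to two solutions, then $\Lambda=\sup\phi'/\phi$ is finite. Suppose that $\Lambda>1$ and put $\zeta=\Lambda\phi-\phi'\ge0$. In the charts used for \eqref{KO}, both $\phi$ and $\phi'$ are comparable to $1$, and
\[
\Delta\zeta=c_n\big(\kappa\zeta+(\Lambda\phi)^q-\phi'^q\big)-c_n(\Lambda^q-\Lambda)\phi^q\le C\zeta-c .
\]
For a small $\epsilon>0$, independent of the chart, $\zeta-\epsilon\chi$ therefore has no negative minimum in the unit ball. So $\zeta\ge\epsilon$ at the center of every chart. This means $\zeta\ge c'\phi$ on $M^\circ$ with $c'>0$, contrary to the definition of $\Lambda$. Hence $\phi'\le\phi$, and by symmetry $\phi'=\phi$. \qed

\section{The expansion at noncharacteristic points}

Until the last paragraph of this section, $\Delta=-\sum X_j^*X_j$ and $|\nabla f|^2=\sum(X_jf)^2$ for arbitrary smooth vector fields satisfying H\"ormander's condition. Adjoints refer to a smooth positive density $d\mu$, the function $\kappa$ is smooth, and $Q=2n+2\ge4$ is any integer. We assume that some $X_j$ is transverse to $\Sigma$ at the point considered, and that $u$ solves \eqref{SYP} near that point.

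\subsection{Normal coordinates and the formal solution}

The Cauchy problem $|\nabla\rho|=1$, $\rho|_\Sigma=0$ is noncharacteristic, so it has a smooth solution that is positive inside. The flow of $\nabla\rho=\sum(X_j\rho)X_j$ gives coordinates $(x,\rho)\in\Omega\times[0,\rho_0)$ with $\nabla\rho=\partial_\rho$. The fields $Y_j=X_j-(X_j\rho)\partial_\rho$ satisfy $Y_j\rho=0$ and $\sum(X_j\rho)Y_j=0$. Writing $d\mu=m\,dx\,d\rho$ and $h=\partial_\rho\log m$, we obtain
\begin{equation}\label{normal}
|\nabla f|^2=(\partial_\rho f)^2+\sum(Y_jf)^2,\qquad \Delta=\partial_\rho^2+h\partial_\rho+\Delta_\rho,\qquad\Delta_\rho=-\sum Y_j^*Y_j .
\end{equation}
If $\sigma=\rho+O(\rho^2)$ is smooth, $a=a(x)$ and $j\ge1$, then
\begin{align}
S[\sigma+a\rho^{j+1}]&=S[\sigma]+\tfrac2Q(j+1)(Q-j)\,a\rho^j+O(\rho^{j+1}),\label{f1}\\
S[\sigma+a\rho^{Q+1}\log\rho]&=S[\sigma]-\tfrac2Q(Q+1)\,a\rho^Q+o(\rho^Q).\label{f2}
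\end{align}
By \eqref{f1} there is a smooth defining function $\sigma$, locally determined and unique modulo $\rho^{Q+1}$, such that
\begin{equation}\label{B}
S[\sigma]=1+\sigma^Q\cB,\qquad\cB\text{ smooth}.
\end{equation}
The case $j=Q$ of \eqref{f1} shows that $\cB|_\Sigma$ does not depend on the choice of $\sigma$.

\subsection{The leading term}

\begin{lemma}\label{lead}
After shrinking $\Omega$ and $\rho_0$, we have $|u-\rho|\le C\rho^2$ with $C$ independent of $u$.
\end{lemma}

\begin{proof}
Let $x_0$ lie in a compact subset of $\Omega$. Put $b=1-B|x-x_0|^2$, with $B$ fixed so that $\{b\ge0\}\subset\Omega$. Then $|\nabla b|^2\le C(1-b)$. For a large constant $A$ and small $\epsilon>0$, set $s=\rho\mp\epsilon$ and $e=b-As$. We work where $\rho$, $s$ and $e$ are positive, so that $As<b\le1$. The constants below do not depend on $A$ or $\epsilon$.

For $u_-=se$ with $s=\rho-\epsilon$, \eqref{normal} gives
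\[
S[u_-]=b^2+s^2|\nabla b|^2-4\big(1-\tfrac1Q\big)Ase+O(se)\le1
\]
when $A$ is large. For $u_+=s/e$ with $s=\rho+\epsilon$, it gives
\[
e^4S[u_+]=b^2-\tfrac4QAsb+\big(1-\tfrac4Q\big)s^2|\nabla b|^2+O(se)\ge e(b-Cs)\ge e^4 .
\]
The function $u_-$ vanishes on the boundary of its domain. The function $u_+$ is positive on $\Sigma$ and tends to $\infty$ as $e\to0$. So $u_-\le u\le u_+$ by Lemma \ref{comp}. Taking $x=x_0$ and $\epsilon\to0$, we get $\rho(1-A\rho)\le u\le\rho/(1-A\rho)$.
\end{proof}

\subsection{Tangential regularity}

Write $u^{-n}=\rho^{-n}(1+w)$. By Lemma \ref{lead} we may assume $|w|\le C\rho\le\frac12$. Equation \eqref{phi} becomes
\begin{equation}\label{P}
Pw:=-\Delta w+\frac{2n}\rho\,\partial_\rho w+\frac Q{\rho^2}\,w=\frac G\rho,\qquad G=-\frac{c_nF(w)}\rho-(nh+c_n\kappa\rho)(1+w).
\end{equation}
Let $D=\rho\partial_\rho$. In this section $\cA$ denotes the functions whose derivatives $D^k\partial_x^\nu$ are all bounded, locally uniformly on $\Omega\times[0,\rho_0)$.

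\begin{proposition}\label{con}
We have $w\in\rho^{1/2}\cA$. The bounds are independent of $u$, and they are uniform when the data $(X_j,d\mu,\kappa)$ depend smoothly on a parameter in a compact interval.
\end{proposition}

\begin{proof}
We use the inner product of $L^2(dx\,d\rho)$, and write $\|\cdot\|_s$ for the $H^s$ norm in $x$ at fixed $\rho$. For $f\in C_c^\infty(\Omega\times(0,\rho_0))$ put
\[
\cD(f)=\|\partial_\rho f\|^2+\sum\|Y_jf\|^2+\|f/\rho\|^2 .
\]
The singular drift in $P$ has a good sign, because $\langle\frac{2n}\rho\partial_\rho f,f\rangle=n\|f/\rho\|^2$. Together with (A1) and integration in $\rho$, this gives
\begin{equation}\label{coer}
\int\|f\|_\delta^2\,d\rho+\sup_\rho\frac{\|f\|_0^2}\rho\le C\cD(f),\qquad \cD(f)\le2\langle Pf,f\rangle+C\|f\|^2 .
\end{equation}

Fix $s\ge0$, numbers $0<\rho_1<\rho_2<\rho_0$, and cutoffs $\zeta,\zeta_1\in C_c^\infty(\Omega)$ with $\zeta_1=1$ near the support of $\zeta$. We claim that
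\begin{equation}\label{step}
\int_0^{\rho_1}\|\zeta w\|_{s+\delta}^2\,d\rho+\sup_{\rho\le\rho_1}\frac{\|\zeta w\|_s^2}\rho\le CN^2,\qquad N^2:=1+\int_0^{\rho_2}\|\zeta_1w\|_s^2\,d\rho .
\end{equation}
Assume $N<\infty$. By (A2) and $|w|\le C\rho$ we have $\|\zeta F(w)\|_s\le C\rho\|\zeta_1w\|_s$. Hence $\int_0^{\rho_2}\|\zeta G\|_s^2\,d\rho\le CN^2$.

Let $\Lambda=(1-\partial_x^2)^{1/2}$ and, for $0<a\le1$,
\[
\Lambda_a=\Lambda^s(1+a\Lambda)^{-s},\qquad A=\zeta_1\Lambda_a\zeta,\qquad f=Aw .
\]
The operators $A$ form a bounded family of pseudodifferential operators of order $s$ in $x$. Each is bounded on $L^2$, so $\|f\|_0\le C_a\rho$. They commute with $\partial_\rho$ and with functions of $\rho$, hence with the singular terms of $P$. Since $[Y^2,A]=2Y[Y,A]+[[Y,A],Y]$, we have
\[
[P,A]=\Big(\partial_\rho B_0+\sum Y_jB_j+B'\Big)\zeta_1,
\]
where $B_0,B_j,B'$ are operators in $x$ of order $s$, uniformly in $a$ and $\rho$.

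Choose $\eta(\rho)$ supported in $[\epsilon,\rho_2]$, equal to $1$ on $[2\epsilon,\rho_1]$, with $0\le\eta\le1$ and $|\eta'|\le C/\rho$. Pair $Pf=\rho^{-1}AG+[P,A]w$ with $\eta^2f$ and integrate by parts once. This gives
\[
|\langle Pf,\eta^2f\rangle|\le CN\,\cD(\eta f)^{1/2}.
\]
We also have
\[
\langle P(\eta f),\eta f\rangle-\langle Pf,\eta^2f\rangle=\int\Big(\eta'^2+\big(\tfrac{2n}\rho-h\big)\eta\eta'\Big)f^2\le C_a\epsilon+CN^2 .
\]
By \eqref{coer}, $\cD(\eta f)\le CN^2+C_a\epsilon$. Apply the first inequality of \eqref{coer}, let $\epsilon\to0$, and then let $a\to0$. Since $(1-\zeta_1)\Lambda_a\zeta$ is smoothing uniformly in $a$, we obtain \eqref{step}.

Starting from $s=0$, \eqref{step} and Sobolev embedding give $\partial_x^\nu w=O(\rho^{1/2})$ for all $\nu$. Now write \eqref{P} as
\begin{equation}\label{ode}
(D+1)(Q-D)w=\rho^2\Delta_\rho w+\rho hDw-c_nF(w)-\rho(nh+c_n\kappa\rho)(1+w).
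\end{equation}
This bounds $D^2w$ by $C\|Dw\|+O(\rho^{1/2})$ in each $C^k$ norm in $x$. Interpolation on the intervals $[\rho/2,2\rho]$ gives $D\partial_x^\nu w=O(\rho^{1/2})$. The bounds for higher powers of $D$ follow by differentiating \eqref{ode}. All constants have the stated uniformity by (A1).
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Suppose that $v\in\cA$ and $(D+1)(Q-D)v=g\in\rho^\gamma\cA$, with $0<\gamma\ne Q$. Then
\[
v=a(x)\rho^Q+\frac1{Q+1}\Big(\frac1\rho\int_0^\rho g(x,r)\,dr+\rho^Q\int_\rho^{b}g(x,r)\frac{dr}{r^{Q+1}}\Big),
\]
where $b=\rho_0/2$ if $\gamma<Q$ and $b=0$ if $\gamma>Q$. Hence
\begin{equation}\label{gain}
v\in a(x)\rho^Q+\rho^\gamma\cA\qquad\text{with $a$ smooth}.
\end{equation}
By Proposition \ref{con} the right side of \eqref{ode} lies in $\rho\cA$. So $w\in\rho\cA$.

Let $\mathcal P_N$ consist of the sums of terms $a(x)\rho^j(\log\rho)^k$ with $1\le j\le N$ and $Qk\le j$. We show that $w\in\mathcal P_N+\rho^{N+1/2}\cA$ for all $N$. This holds for $N=0$. If it holds for $N$, the right side of \eqref{ode} lies in $\mathcal P_{N+1}+\rho^{N+3/2}\cA$, because $w\in\rho\cA$ and $F$ vanishes to second order. The operator $(D+1)(Q-D)$ maps $\mathcal P_{N+1}$ onto a space containing every term except $a\rho^Q\log\rho$. That term cannot occur on the right side, whose coefficient at order $Q$ involves only terms of $w$ of lower order. Subtracting a preimage and using \eqref{gain} completes the induction. This proves \eqref{exp}.

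By \eqref{f1}, the terms of \eqref{exp} with $j<Q$ form a function $\sigma$ as in \eqref{B}. Then \eqref{f2} gives
\begin{equation}\label{l}
l=\frac Q{2(Q+1)}\,\cB|_\Sigma .
\end{equation}
The induction creates a logarithm only at order $Q$. So if $l\equiv0$ there are no logarithms, and $u$ is smooth up to $\Sigma$. If $l(x)\ne0$, then $u$ is not $C^{Q+1}$ at $x$.

We return to the CR case. The value of $S$ is unchanged when $(\theta,\sigma)$ is replaced by $(\lambda^2\theta,\lambda\sigma)$, so \eqref{B} and \eqref{l} give the transformation law of $l$. At a characteristic point, $\Sigma$ is a graph $t=O(|z|^2)$. By (A4) and Theorem \ref{T1}, $u$ is then comparable to $|t|^{1/2}$ on the inward half of the $t$-axis, so it is not smooth. \qed

\section{The expansion at characteristic points}

\subsection{The tangent solution}

We use the coordinates of Theorem \ref{T3}, chosen so that the Levi metric is standard at $p$. In the variables $(z,s)$ the contact bundle is spanned by the fields $\partial_{z_i}+\beta_i(z)\partial_s$, with $\beta(0)=0$. Nondegeneracy means that $d\beta(0)$ is invertible. Put
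\[
u^\epsilon(z,s)=\epsilon^{-1}u(\epsilon z,\epsilon^2s).
\]
This solves the equation with potential $\epsilon^2\kappa(\epsilon z,\epsilon^2s)$ and an operator $\Delta^\epsilon$ built from the fields $\partial_{z_i}+\epsilon^{-1}\beta_i(\epsilon z)\partial_s$. These data are smooth in $\epsilon\in[0,\epsilon_0]$. The operator $\Delta^0$ is the Heisenberg sublaplacian, in coordinates that flatten the osculating paraboloid.

For all these $\epsilon$, the plane $\{s=0\}$ is noncharacteristic in $\{\frac12\le r\le2\}$. Near this plane we apply Proposition \ref{con} to $u^\epsilon$. Away from it we use Theorem \ref{T1} and interior estimates. We conclude that
\begin{equation}\label{ry}
u/(ry)\in\cA,\qquad ry/u\in\cA .
\end{equation}
Put $\tau=-\log r$ and $Z=\mathbb R_\tau\times S_+^\circ$. Along a subsequence, $u^\epsilon$ converges to a solution $u_0$ of the model equation on $Z$, and $u_0$ satisfies the bounds \eqref{ry} on all of $Z$. The sublaplacian of the resulting model contact form is
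\[
\tD=u_0^2\Delta^0-2n\,u_0\nabla u_0\cdot\nabla .
\]
It is a second order polynomial in $y\partial_\tau$ and $y\partial_\omega$, with coefficients in $\cA$ and no constant term. So if $c\ge c_0>0$ is a function and $\delta>0$ is small in terms of $c_0$, then
\begin{equation}\label{sup}
(c-\tD)\psi\ge\tfrac12c_0\psi\qquad\text{for }\psi=y^{\pm\delta},\ e^{\pm\delta\tau}.
\end{equation}
Subtracting a small multiple of $y^{-\delta}+\cosh\delta\tau$, we see that $c-\tD$ obeys the maximum principle for \emph{bounded} functions on $Z$ and on half cylinders $\{\tau\ge\tau_0\}$. No condition is needed at $y=0$.

If $u_1$ is another subsequential limit, then $v=(u_0/u_1)^n-1$ is bounded and solves $(c-\tD)v=0$, where $c=c_n(1+v)((1+v)^{2/n}-1)/v$ has a positive lower bound. Hence $v=0$. Dilates of limits are again limits. Therefore $u^\epsilon\to u_0=rU(\omega)$, and $\tD$ commutes with $\partial_\tau$.

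From now on let $v=(u_0/u)^n-1\in\cA$. By \eqref{phi},
\begin{equation}\label{veq}
(Q-\tD)v=-c_nF(v)+r\mathcal R(1+v),\qquad r\mathcal R=u_0^{n+2}(\Delta-\Delta^0-c_n\kappa)\,u_0^{-n}.
\end{equation}
The operator $\mathcal R$ is a polynomial in $y\partial_\tau$ and $y\partial_\omega$ whose coefficients have Taylor expansions in $r$ within $\cA$.

We have $v\to0$ uniformly as $r\to0$. Away from $y=0$ this is the convergence just proved. Near $y=0$ it follows from Lemma \ref{lead}, since the defining function $\rho$ of $\Delta^\epsilon$ is smooth in $\epsilon$. For small $r$, \eqref{veq} thus reads $(c-\tD)v=O(r)$ with $c\ge1$. By \eqref{sup}, $v=O(r^\delta)$. By (A5), after decreasing $\delta\in(0,1)$,
\begin{equation}\label{rate}
v\in r^\delta\cA .
\end{equation}

\subsection{The linearized operator}

The operator $\tD$ does not separate variables. In place of an eigenfunction expansion we use the compactness of translation in $\tau$.

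\begin{lemma}\label{ann}
For each $\gamma>0$ there is a nonzero polynomial $\pi$ with the following property. If $f\in\cA$ and $(Q-\tD)f\in r^\gamma\cA$, then $\pi(\partial_\tau)f\in r^{\gamma'}\cA$ for all $\gamma'<\gamma$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the space of bounded complex solutions of $(Q-\tD)f=0$ on $\{\tau>0\}$. It is a Banach space under the supremum norm, by (A1). Translation by $t\ge0$ in $\tau$ defines a contraction $T_t$ of $\mathcal N$.

We claim that $T_1$ is compact. Let $f\in\mathcal N$ with $|f|\le1$. By \eqref{sup}, $|f|\le Ce^{-\delta\tau}$. Take a smooth $\chi(\tau)\ge0$ with $\chi(\frac12)=1$ and $\chi=0$ for $\tau\ge1$. Since $\tD\chi=O(y)$, the function $\chi+Cy^\delta$ is a supersolution. So $|f|\le Cy^\delta$ for $\tau\ge1$. These two decay estimates and interior regularity prove the claim.

Let $\Pi$ be the spectral projection of $T_1$ for the eigenvalues of modulus at least $e^{-\gamma}$. It has finite rank and commutes with each $T_t$, and $\|T_t(1-\Pi)\|\le Ce^{-\gamma t}$. Its range is therefore invariant under $\partial_\tau$. Let $\pi$ be the characteristic polynomial of $\partial_\tau$ on this range. If $f\in\mathcal N$ has bounded $\tau$-derivatives of all orders, then $\Pi\pi(\partial_\tau)f=\pi(\partial_\tau)\Pi f=0$, so
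\begin{equation}\label{dec}
|\pi(\partial_\tau)f|\le Ce^{-\gamma\tau}\sup|\pi(\partial_\tau)f| .
\end{equation}

Now let $f$ be as in the statement. Cut it off so that it is defined on $Z$ and vanishes unless $\tau$ is large. Write $(Q-\tD)f=\sum_{j\ge0}g_j$, where $g_j$ is supported in $|\tau-j|\le1$ and $|\partial_\tau^kg_j|\le C_ke^{-\gamma j}$. The resolvent of the Dirichlet form of $\tD$ gives a solution of $(Q-\tD)f_j=g_j$ on $Z$ with $|f_j|\le\sup|g_j|/Q$. Bounded solutions are unique, so the resolvent commutes with translations. It follows that $|\partial_\tau^kf_j|\le C_ke^{-\gamma j}$ and $f=\sum f_j$. Applying \eqref{dec} to $f_j$ on $\{\tau>j+1\}$ gives
\[
|\pi(\partial_\tau)f_j|\le C\min(e^{-\gamma j},e^{-\gamma\tau}).
\]
Summing over $j$, we get $|\pi(\partial_\tau)f|\le C(1+\tau)e^{-\gamma\tau}$. The bounds on derivatives follow from (A5).
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

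Let $\mathcal E$ be the algebra of finite sums of terms $a(\omega)r^\lambda(\log r)^k$ with $a\in\cA$. Each element of $\mathcal E$ is annihilated by a nonzero polynomial in $\partial_\tau$. Conversely, suppose that $f\in\cA$ and $\pi(\partial_\tau)f\in r^\gamma\cA$ with $\pi\ne0$. Variation of constants in $\tau$ then gives $f\in\mathcal E+r^{\gamma'}\cA$ for all $\gamma'<\gamma$.

Suppose that $v\in v_1+r^\gamma\cA$ with $v_1\in\mathcal E$ and $\gamma\ge\delta$. By \eqref{rate} this holds for $\gamma=\delta$, and in every case $v_1\in r^\delta\cA$. Taylor expansion of $F$ and $\mathcal R$ shows that the right side of \eqref{veq} lies in $\mathcal E+r^{\gamma+\delta}\cA$. Choose a polynomial $\pi_1\neq0$ that annihilates its part in $\mathcal E$. Then
\[
(Q-\tD)\,\pi_1(\partial_\tau)v\in r^{\gamma+\delta}\cA .
\]
Lemma \ref{ann} and the preceding paragraph give $v\in\mathcal E+r^{\gamma+\delta/2}\cA$. By induction $v$ has an expansion to every order, and all its exponents have real part at least $\delta$. Since $u=u_0(1+v)^{-1/n}$, we obtain \eqref{cexp}. \qed

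\section{Volume renormalization and the invariant energy}

In this section $\Sigma$ has no characteristic point, and we prove Theorem \ref{T4}. Extend $\sigma$ of \eqref{B} to a smooth function on $M$, positive in $M^\circ$.

\subsection{Invariance of $L(\Sigma)$}

By Theorem \ref{T2}, $u^{-Q}-\sigma^{-Q}=O(|\log\rho|)$ is integrable. So \eqref{vol} follows from the Taylor expansion of $(\rho/\sigma)^Qd\mu$ in $\rho$. The same expansion shows that, for smooth $a$, the integral $\int_Ma\,\sigma^s\,d\mu$ extends meromorphically in $s$ with simple poles. Writing $\Res$ for the residue at $s=0$, we have
\begin{equation}\label{res}
L(\Sigma)=\Res\int_M\sigma^{s-Q}d\mu,\qquad\Res\int_Ma\,\sigma^{s-1}d\mu=\int_\Sigma a\,dA .
\end{equation}
Replacing $\theta$ by $\lambda^2\theta$ multiplies $\sigma^{s-Q}d\mu$ by $\lambda^s$. This does not change the residue.

\subsection{First variation of $L$}

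Choose $\sigma_t$ for $\Sigma_t$ smoothly in $t$, and let a dot denote $\partial_t$ at $t=0$. Then $\dot\sigma=-f$ on $\Sigma$. By \eqref{res},
\[
\dot L=-QI,\qquad I=\Res\int_M\dot\sigma\,\sigma^{s-Q-1}d\mu .
\]
Linearize \eqref{S} and integrate by parts for large $\operatorname{Re}s$. We get
\[
\int\sigma^{s-Q}\dot S\,d\mu=\int\dot\sigma\,\sigma^{s-Q-1}\Big\{-\tfrac{2(s+1)}Q\big((s-Q)|\nabla\sigma|^2+\sigma\Delta\sigma\big)-\tfrac2Q\sigma\Delta\sigma-2\kappa\sigma^2\Big\}d\mu .
\]
At $s=0$ the expression in braces equals $2S[\sigma]=2+2\sigma^Q\cB$. By \eqref{B}, $\dot S=Q\sigma^{Q-1}\cB\dot\sigma+O(\sigma^Q)$. Taking residues gives
\[
-Q\int_\Sigma\cB f\,dA=2I-2\int_\Sigma\cB f\,dA .
\]
So $\dot L=\frac12Q(Q-2)\int_\Sigma\cB f\,dA$. By \eqref{l} this is \eqref{var}.

\subsection{Second variation of $L$}

Suppose that $\cB|_\Sigma=0$. The second variation is then $\frac12Q(Q-2)\int_\Sigma f(\dot\cB+f\partial_\rho\cB)\,dA$. We compute the principal symbol of $f\mapsto\dot\cB|_\Sigma$.

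Differentiating \eqref{phi} for $\phi=\sigma_t^{-n}$ gives
\begin{equation}\label{lin}
\Big(\Delta-c_n\kappa-\frac{(n+1)(n+2)}{\sigma^2}\Big)\dot\phi=c_n\rho^n\big(\dot\cB-nf\partial_\rho\cB+O(\rho)\big).
\end{equation}
Write $d\mu=m\,dA\,d\rho$. After conjugation by $m^{1/2}$, the operator on the left has the expansion
\[
\partial_\rho^2-(n+1)(n+2)\rho^{-2}+\sum_{i\ge1}\rho^{i-2}A_i .
\]
Here $A_1$ is a function. For $i\ge2$, $A_i$ is a second order operator on $\Sigma$ with symbol $-\gamma_{i-2}$, where $\sum_j\xi(Y_j)^2\sim\sum_i\gamma_i(\xi)\rho^i$. Write $m^{1/2}\dot\phi\sim n\sum_{j\ge0}f_j\rho^{j-n-1}$, so that $f_0=f$. Then \eqref{lin} says that
\[
f_j=\frac1{j(Q+1-j)}\sum_iA_if_{j-i}\quad(1\le j\le Q),\qquad(n+1)(\dot\cB-nf\partial_\rho\cB)=\sum_iA_if_{Q+1-i}.
\]
The last sum is a combination, with positive coefficients, of all products $A_{i_1}\cdots A_{i_k}f$ with $i_1+\dots+i_k=2n+3$. Only two kinds of product have order $Q$. One has $n$ factors $A_2$ and one factor $A_3$. The other has $n+1$ factors $A_2$ and one factor $A_1$. The principal symbol is therefore
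\begin{equation}\label{symb}
(-1)^{n+1}\gamma_0^{\,n}\,(c\,\gamma_1+a(x)\gamma_0),\qquad c>0 .
\end{equation}

Choose $\xi\in T^*\Sigma$ with $\sum\xi(Y_j)Y_j=J\partial_\rho$. Since $\partial_\rho$ and the $Y_j$ are horizontal, $\gamma_0(\xi+t\theta)=1$ for all $t\in\mathbb R$. On the other hand, $\gamma_1(\xi+t\theta)$ is affine in $t$ with slope
\[
2\sum\xi(Y_j)\,\theta([\partial_\rho,Y_j])=-2\,d\theta(\partial_\rho,J\partial_\rho)=-4 .
\]
So \eqref{symb} takes both signs at every point of $\Sigma$. Testing with $f=\zeta(x)\cos(k\,\xi'\cdot x)$, where $\zeta$ has small support, $\xi'=\xi+t\theta$ and $k\to\infty$, completes the proof of Theorem \ref{T4}. \qed

\section{Smooth solutions in dimensions three and five}

\subsection{Spherical CR 3-manifolds}

Let $n=1$ and let $\Sigma$ be noncharacteristic. We follow the notation of \cite{CYZ}. Thus $e_2=\nabla\rho$, $e_1=-Je_2$, and $H$ is the $p$-mean curvature. The function $\alpha$ is determined by requiring $V=T+\alpha e_2$ to be tangent to $\Sigma$, where $T$ is the Reeb field. A prime denotes $e_1$, and
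\[
H_{cr}=\alpha'+\tfrac12\alpha^2+\tfrac16H^2+\tfrac14W-\operatorname{Im}A_{11},
\]
where $A_{11}$ is the torsion. We need the following facts from \cite[Sections 2, 3.2, 6.5]{CYZ}. The divergence of $e_1$ with respect to $dA$ is $2\alpha$. Replacing $\theta$ by $\lambda^2\theta$ changes $e_1$, $\alpha$, $H_{cr}$ into $\lambda^{-1}e_1$, $\lambda^{-1}\alpha+\lambda^{-2}\lambda'$, $\lambda^{-2}H_{cr}$. In the Heisenberg group,
\begin{align}
VH&=\alpha''+6\alpha\alpha'+\alpha H^2+4\alpha^3,\label{cod}\\
\tfrac{45}4\,l&=(HH'+3VH)'-\alpha HH'+\tfrac13H^4+3(\alpha'+2\alpha^2)^2+2H^2\alpha'+5\alpha^2H^2.\label{cyz}
\end{align}
The defining function of \cite{CYZ} is $\rho+O(\rho^2)$, so their coefficient $l$ is the same as ours.

\begin{lemma}\label{fac}
In a spherical CR $3$-manifold,
\[
\tfrac{15}4\,l=(e_1+3\alpha)(e_1+2\alpha)H_{cr}+4H_{cr}^2 .
\]
\end{lemma}

\begin{proof}
Under $\theta\mapsto\lambda^2\theta$, the operator $e_1+j\alpha$ becomes $\lambda^{-j-1}(e_1+j\alpha)\lambda^j$. So both sides are multiplied by $\lambda^{-4}$, and we may work in the Heisenberg group. There \eqref{cod} gives
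\[
HH'+3VH=3H_{cr}'+15\alpha H_{cr}+\tfrac92\alpha^3+\tfrac12\alpha H^2 .
\]
Substituting in \eqref{cyz}, we find
\begin{align*}
\tfrac{45}4\,l&=3H_{cr}''+15(\alpha H_{cr})'+(3\alpha'+2H^2+24\alpha^2)H_{cr}\\
&=3\big[H_{cr}''+5\alpha H_{cr}'+(2\alpha'+6\alpha^2)H_{cr}+4H_{cr}^2\big].\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}(a)]
By Theorem \ref{T2} we may assume that $\Sigma$ is noncharacteristic, and we must show that $l\equiv0$ is equivalent to $H_{cr}\equiv0$. One implication is immediate from Lemma \ref{fac}.

Suppose that $l\equiv0$ and put $K=(e_1+2\alpha)H_{cr}$. Let $\varphi_t$ be the flow of $e_1$ and $j_t$ its Jacobian with respect to $dA$. By Lemma \ref{fac}, $K_t=j_t^{3/2}K\circ\varphi_t$ satisfies
\[
\partial_tK_t=-4j_t^{3/2}H_{cr}^2\circ\varphi_t\le0 .
\]
By change of variables, $\int_\Sigma\operatorname{sgn}(K_t)|K_t|^{2/3}dA$ does not depend on $t$. The integrand is a strictly increasing function of $K_t$. Hence $K_t$ is constant in $t$, and $H_{cr}\equiv0$.

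In $S^3$ we have $W=2$ and $A_{11}=0$. So $H_{cr}\ge\frac12$ at a maximum point of $\alpha$.
\end{proof}

The condition in (a) can hold in other spherical manifolds. An example is the region between two parallel vertical tori in a Heisenberg nilmanifold, where $\alpha=H=0$.

\subsection{An example in $S^5$}

\begin{proof}[Proof of Theorem \ref{T5}(b)]
The Reeb field is tangent to $\Sigma_r=\{|z_1|=\sin r\}$ for $0<r<\pi/2$, so $\Sigma_r$ is noncharacteristic. On functions of $r$,
\[
\Delta=\partial_r^2+(\cot r-3\tan r)\partial_r,
\]
and $\kappa$ is constant. By \eqref{f1} and \eqref{l}, the invariant $l$ of $\Sigma_r$ is a number $l(r)$. It is a polynomial in $\kappa$ and the derivatives of $\cot r-3\tan r$. It is the same for the two sides of $\Sigma_r$, because $S[-\sigma]=S[\sigma]$ and $Q=6$ is even. Rescaling gives
\[
\lim_{r\to0}r^6l(r)=l_2,\qquad\lim_{r\to\pi/2}(\tfrac\pi2-r)^6l(r)=l_4,
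\]
where $l_k$ is the corresponding invariant of $\phi_{rr}+\frac{k-1}r\phi_r=6\phi^2$ at $r=1$.

We compute $l_k$ by the classical Painlev\'e reduction. Put $\gamma=(k-6)/5$, $\nu=8-2k$, $X=r^{-\gamma}/\gamma$ and
\[
\phi=r^{-2}\big(r^{-2\gamma}Y(X)+\tfrac\nu{12}-\tfrac{\gamma^2}2\big).
\]
The equation becomes
\[
Y_{XX}=6Y^2+g(X),\qquad g=\tfrac1{24}(36\gamma^4-\nu^2)(\gamma X)^{-4}.
\]
Its formal solution with a pole at $X_0=1/\gamma$ is
\[
Y=\xi^{-2}-\tfrac1{10}g\,\xi^2-\tfrac16g'\xi^3+\tfrac1{14}g''\xi^4\log|\xi|+O(\xi^4),
\]
where $\xi=X-X_0$ and $g,g',g''$ are evaluated at $X_0$. Since $\phi=u^{-2}$ and $|dX/dr|=1$ at $r=1$, we get $l_k=-g''/28$. So $l_k$ has the sign of $\nu^2-36\gamma^4$. This is $16-36(4/5)^4>0$ for $k=2$ and $-36(2/5)^4<0$ for $k=4$. Hence $l(r)=0$ for some $r$, and Theorem \ref{T2} applies.
\end{proof}

\section{Appendix}

Here $\Delta=-\sum X_j^*X_j$, where the smooth fields $X_j$ satisfy H\"ormander's condition.

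\smallskip
\noindent\textbf{(A1)} (\cite{Ho}, \cite{Ko}) On each compact set there is $\delta>0$ such that
\[
\|f\|_{H^\delta}^2\le C\Big(\sum\|X_jf\|^2+\|f\|^2\Big)
\]
for smooth $f$ supported there. If $\Delta f\in H^s_{loc}$, then $f\in H^{s+\delta}_{loc}$, with the corresponding estimate. The constants are uniform over smooth families with compact parameter set.

\smallskip
\noindent\textbf{(A2)} (\cite[Chapter 13]{Ta}) For $s\ge0$, composition with smooth functions preserves $H^s_{loc}\cap L^\infty$. If $F$ is smooth on $[-\frac12,\frac12]$ and $F(0)=F'(0)=0$, then $\|F(f)\|_{H^s}\le C\|f\|_{L^\infty}\|f\|_{H^s}$ whenever $|f|\le\frac12$. Combined with (A1), this shows that solutions of $\Delta\phi=c_n(\kappa\phi+\phi^q)+g$, with $g$ smooth and $\phi$ between two positive constants, are smooth and satisfy interior estimates of all orders.

\smallskip
\noindent\textbf{(A3)} (\cite{Bo}) If $f\ge0$ is smooth and $\Delta f\le Cf$ on a connected manifold, then $f>0$ or $f\equiv0$.

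\smallskip
\noindent\textbf{(A4)} By Darboux's theorem, $M$ is covered by finitely many charts in the Heisenberg group in which $\theta=dt+\sum(x_idy_i-y_idx_i)$. In such a chart put $\Phi_{p,r}(z,t)=p\cdot(rz,r^2t)$. The pullback of $r^2\Delta$ has the form
\[
\sum a^{ij}\mathring e_i\mathring e_j+\sum b^i\mathring e_i,
\]
where the $\mathring e_i$ are the standard left invariant horizontal fields. On any fixed ball, the coefficients are bounded in $C^\infty$ and $(a^{ij})$ is symmetric and positive definite, uniformly in $p$ and small $r$. The value of $S[u]$ is preserved if $u$ and $\kappa$ are replaced by $r^{-1}u\circ\Phi_{p,r}$ and $r^2\kappa\circ\Phi_{p,r}$. The Carnot--Carath\'eodory distance from $p$ to $\Phi_{p,r}(z,t)$ is comparable to $r(|z|+|t|^{1/2})$ (\cite{NSW}).

\smallskip
\noindent\textbf{(A5)} On a unit ball, $\|f\|_{C^k}\le C\|f\|_{C^0}^{1-k/N}\|f\|_{C^N}^{k/N}$ for $k<N$. Near $\partial S_+$ we apply this in the variables $\tau$, $\log y$ and coordinates on $\partial S_+$. It shows that if $f\in\cA$ and $f=O(r^\gamma)$, then $f\in r^{\gamma'}\cA$ for all $\gamma'<\gamma$.

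\end{document}
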